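\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\QQ}{\mathfrak Q}
\newcommand{\Pin}{\mathbf P}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Exp}{\mathrm{Exp}}

\title{A short proof of the two characterizations\\ of the Pinsker subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Pinsker subgroup of an endomorphism $\phi$ of an abelian group is the greatest invariant subgroup on which $\phi$ has zero algebraic entropy. Dikranjan and Giordano Bruno proved that it is also the greatest invariant subgroup on which $\phi$ has polynomial growth, and that it consists of the generalized quasi-periodic points of $\phi$. We give a short proof of this theorem from the definitions, treating all abelian groups at once and using no earlier result on entropy. The same argument yields the existence of the Pinsker subgroup and the dichotomy between polynomial and exponential growth.
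\end{abstract}

\section{Introduction}

Algebraic entropy goes back to Adler, Konheim and McAndrew \cite{AKM}, and its theory for torsion abelian groups was developed in \cite{W,DGSZ}. We are concerned with the version for arbitrary abelian groups, due to Peters \cite{Pet} for automorphisms and to Dikranjan and Giordano Bruno \cite{DG} for endomorphisms.

An \emph{algebraic flow} $(G,\phi)$ consists of an abelian group $G$ and an endomorphism $\phi$ of $G$. Given a non-empty finite set $F\subseteq G$ and $n\geq1$, put
$$
T_n(\phi,F)=F+\phi(F)+\ldots+\phi^{n-1}(F),\qquad \tau_{\phi,F}(n)=|T_n(\phi,F)|.
$$
The \emph{algebraic entropy} of $\phi$ is $h(\phi)=\sup_F H(\phi,F)$, where
$$
H(\phi,F)=\limsup_{n\to\infty}\frac{\log\tau_{\phi,F}(n)}{n}.
$$
(This upper limit is a limit \cite{DG}, but we shall not need that.) The following notions come from \cite{DGB}.

\begin{definition}
Let $(G,\phi)$ be an algebraic flow.
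\begin{itemize}
\item[(a)] Write $\phi\in\Pol_F$ if $\tau_{\phi,F}$ is bounded above by a polynomial with integer coefficients, and $\phi\in\Exp_F$ if there is a real $c>1$ with $\tau_{\phi,F}(n)\geq c^n$ for all $n\geq1$. Write $\phi\in\Pol$ if $\phi\in\Pol_F$ for all $F$.
\item[(b)] Among the $\phi$-invariant subgroups $N$ of $G$, the greatest with $h(\phi\restriction_N)=0$ is the \emph{Pinsker subgroup} $\Pin(G,\phi)$, and the greatest with $\phi\restriction_N\in\Pol$ is denoted by $\Pol(G,\phi)$.
\item[(c)] Put $Q_0=0$ and
$$
Q_{m+1}=\{x\in G:\ \phi^a(x)-\phi^b(x)\in Q_m\ \text{for some integers}\ a>b\geq0\}.
$$
The elements of $Q_1$ are the \emph{quasi-periodic points} of $\phi$, and those of $\QQ(G,\phi)=\bigcup_{m\geq 0}Q_m$ are its \emph{generalized quasi-periodic points}.
\end{itemize}
\end{definition}

Our purpose is to give a simpler proof of the two principal results of \cite{DGB}.

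\bigskip
\noindent{\bf Main Theorem.} \emph{If $(G,\phi)$ is an algebraic flow, then the subgroups $\Pol(G,\phi)$ and $\Pin(G,\phi)$ exist, and
$$\QQ(G,\phi)=\Pol(G,\phi)=\Pin(G,\phi).$$}

\noindent{\bf Dichotomy Theorem.} \emph{If $(G,\phi)$ is an algebraic flow and $F\subseteq G$ is finite and non-empty, then $\phi\in\Pol_F$ or $\phi\in\Exp_F$.}
\bigskip

In \cite{DGB} the inclusion $\QQ(G,\phi)\subseteq\Pol(G,\phi)$ is obtained by splitting off the hyperkernel of $\phi$ and then using the noetherianity of $\Z[t]$ to reach a unipotent power of $\phi$. The inclusion $\Pin(G,\phi)\subseteq\QQ(G,\phi)$ is reduced to a statement on automorphisms of $\Q^n$. This reduction uses the torsion case from \cite{DGSZ}, divisible hulls and the entropy of the Bernoulli shift. The case of $\Q^n$ is then settled by the Algebraic Yuzvinski Formula (later proved directly in \cite{GV}) and Kronecker's theorem \cite{Kr}.

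The closest later work is that of Dikranjan, Gong and Zanardo \cite{DGZ}. They show by linear algebra that an automorphism of $\Q^n$ of entropy less than $\log 2$ leaves a lattice invariant and has all its eigenvalues in the open disc of radius $2$. They deduce that zero entropy forces the eigenvalues to be roots of unity. Substituting this for the Yuzvinski Formula in \cite{DGB} gives the simplest earlier proof of the Main Theorem that we know. The dichotomy has also been extended to elementary amenable groups by Giordano Bruno and Spiga \cite{GS}.

\smallskip
We dispense with all the reductions just described by working with one point $x$ of the original group. If $x\in\QQ(G,\phi)$, a recursion read off from the definition of $Q_m$ gives polynomial growth (Section \ref{pol-sec}). If $x\notin\QQ(G,\phi)$, we show that for some $k$ the sequence $x,\phi^k(x),\phi^{2k}(x),\ldots$ has distinct subset sums, which gives exponential growth (Section \ref{exp-sec}). The point is that a coincidence of two subset sums is a \emph{monic} relation. Thus it places $x$ in a finitely generated invariant subgroup, where a lattice is already at hand and the torsion is finite. Both theorems follow at once (Section \ref{main-sec}). We use no property of $h$ beyond its definition, and we do not quote Kronecker's theorem. The only outside facts are the structure of finitely generated abelian groups, the Bolzano--Weierstrass theorem and elementary properties of eigenvalues.

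Three ideas in Section \ref{exp-sec} are borrowed. The passage from equal subset sums to finite generation is Milnor's \cite[Lemma 1]{Mil}. The bound $2$ on eigenvalues is the one in \cite{DGZ}, and applying it to powers is standard in proofs of Wolf's theorem \cite{Wolf} (see \cite{DK}). The choice of two nearby powers is a familiar variant of the pigeonhole argument behind Kronecker's theorem (compare \cite{Kr,Sp}). Our contribution is to combine them so that they produce directly the relation defining $\QQ(G,\phi)$, and to shorten the polynomial estimate.

\subsubsection*{Notation and terminology}

We write $\N=\{0,1,2,\ldots\}$ and $\N_+=\N\setminus\{0\}$. The torsion subgroup of an abelian group $V$ is $t(V)$. A subgroup $N$ is \emph{invariant} if $\phi(N)\subseteq N$. In a sum of elements of a set, repetitions are allowed, and the empty sum is $0$. From now on an algebraic flow $(G,\phi)$ is fixed, and $\QQ=\QQ(G,\phi)$.

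\section{The generalized quasi-periodic points}

Call \emph{binomial} an endomorphism $\phi^a-\phi^b$ with $a>b$ in $\N$. By definition, $x\in Q_m$ precisely when some product of $m$ binomials annihilates $x$. In particular, $Q_m\subseteq Q_{m+1}$.

\begin{lemma}\label{subgroup}
The set $\QQ$ is an invariant subgroup of $G$.
\end{lemma}
\begin{proof}
If the products of binomials $\sigma$ and $\rho$ annihilate $x$ and $y$ respectively, then $\sigma\rho$ annihilates $x-y$ and $\sigma$ annihilates $\phi(x)$, because $\sigma$, $\rho$ and $\phi$ commute.
\end{proof}

In \cite{DGB} the subgroup $\QQ$ is also described as the smallest invariant subgroup $N$ such that $G/N$ has no non-zero quasi-periodic points. The two descriptions agree. Indeed, the condition on $N$ says that $\phi^a(x)-\phi^b(x)\in N$ with $a>b$ implies $x\in N$. It holds for $N=\QQ$, and by induction it forces $Q_m\subseteq N$ for all $m$.

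\section{The polynomial bound}\label{pol-sec}

\begin{claim}\label{length}
For each $x\in Q_m$ there is a finite set $E\subseteq G$ such that, for all $j\in\N$, the element $\phi^j(x)$ is a sum of at most $(j+1)^m$ elements of $E$.
\end{claim}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $x\in Q_{m+1}$, so that $y=\phi^a(x)-\phi^b(x)\in Q_m$ for some $a>b$. Take a set that works for $y$, and adjoin $x,\phi(x),\ldots,\phi^{a-1}(x)$ to it to obtain $E$. The assertion for $x$ is clear when $j<a$. When $j\geq a$,
$$
\phi^j(x)=\phi^{j-a+b}(x)+\phi^{j-a}(y),
$$
and both exponents on the right are less than $j$. By induction on $j$, this is a sum of at most $j^{m+1}+j^m\leq(j+1)^{m+1}$ elements of $E$.
\end{proof}

\begin{proposition}\label{pol}
If $F\subseteq\QQ$ is finite and non-empty, then $\phi\in\Pol_F$.
\end{proposition}
\begin{proof}
Choose $m$ with $F\subseteq Q_m$, and let $E$ be the union of the sets given by Claim \ref{length} for the points of $F$. Each element of $T_n(\phi,F)$ is a sum of at most $n\cdot n^m$ elements of $E$. Such a sum is determined by the number of times each element of $E$ occurs in it, so $\tau_{\phi,F}(n)\leq(n^{m+1}+1)^{|E|}$.
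\end{proof}

\section{The exponential bound}\label{exp-sec}

\begin{proposition}\label{exp}
If $x\in G\setminus\QQ$, then for some $k\in\N_+$ the sums $\sum_{i\in I}\phi^{ki}(x)$, with $I\subseteq\N$ finite, are pairwise distinct.
\end{proposition}
\begin{proof}
Let $x\in G$, and suppose that for each $k\in\N_+$ two of these sums coincide. We show that $x\in\QQ$. Subtracting one sum from the other, in the appropriate order, we get a monic polynomial $f_k$ with coefficients in $\{-1,0,1\}$ such that
\begin{equation}\label{rel}
f_k(\phi^k)(x)=0.
\end{equation}
All complex roots of $f_k$ have modulus less than $2$, since $|z|\geq2$ implies $|z|^d>\sum_{i=0}^{d-1}|z|^i$ for every $d\in\N$.

\smallskip
(a) Let $V$ be the invariant subgroup generated by the $\phi^j(x)$, $j\in\N$. As $f_1$ is monic, \eqref{rel} shows that those with $j<\deg f_1$ already generate $V$. Hence $t(V)$ is a finite invariant subgroup, and $\phi$ acts on $V/t(V)\cong\Z^r$ by an integer matrix $A$. (If $r=0$, then $x\in t(V)$; go to (c) with $m=0$ and $y=x$.)

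\smallskip
(b) Since $f_k(\phi^k)$ commutes with $\phi$, it vanishes on $V$ by \eqref{rel}, so $f_k(A^k)=0$. The eigenvalues $\lambda_1,\ldots,\lambda_r$ of $A$ therefore satisfy $f_k(\lambda_i^k)=0$, and so $|\lambda_i^k|<2$ for all $i$ and $k$. Being bounded, the sequence $(\lambda_1^k,\ldots,\lambda_r^k)_{k\in\N_+}$ in $\C^r$ has arbitrarily close terms. Choose $a>b$ with
$$
|\lambda_i^a-\lambda_i^b|<1\qquad\text{for } i=1,\ldots,r.
$$
The numbers $\lambda_i^a-\lambda_i^b$ are the eigenvalues of $A^a-A^b$, so the powers of this matrix tend to $0$. Their entries are integers, hence $(A^a-A^b)^m=0$ for some $m$. Thus $y=(\phi^a-\phi^b)^m(x)$ lies in $t(V)$.

\smallskip
(c) As $t(V)$ is finite and invariant, two terms of the sequence $y,\phi(y),\phi^2(y),\ldots$ are equal. So $y\in Q_1$, and $x\in Q_{m+1}\subseteq\QQ$.
\end{proof}

The next example, which is not needed for the theorems, shows that $k$ cannot be bounded independently of the flow.

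\begin{example}
For $s\in\N_+$, let $\phi$ be multiplication by $t$ on $G=\Z[t]/(t^{2s}-t^s-1)$, and let $x=1$. Evaluation at a real root $\lambda>1$ of $t^{2s}-t^s-1$ shows that no product of binomials annihilates $x$, so $x\notin\QQ$. However, whenever $k$ divides $s$, the sets $I=\{0,s/k\}$ and $I=\{2s/k\}$ give the same sum. Taking $s=n!$ rules out every $k\leq n$.
\end{example}

\section{The growth dichotomy and the Pinsker subgroup}\label{main-sec}

The following form of the Dichotomy Theorem also tells which alternative occurs.

\begin{theorem}\label{dich}
Let $F\subseteq G$ be finite and non-empty.
\begin{itemize}
\item[(a)] If $F-F\subseteq\QQ$, then $\phi\in\Pol_F$, and so $H(\phi,F)=0$.
\item[(b)] If $F-F\not\subseteq\QQ$, then $\phi\in\Exp_F$, and so $H(\phi,F)>0$.
\end{itemize}
\end{theorem}
\begin{proof}
For $v\in F$, the set $T_n(\phi,F-v)$ is a translate of $T_n(\phi,F)$, so $\tau_{\phi,F}=\tau_{\phi,F-v}$.

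(a) Apply Proposition \ref{pol} to $F-v$, for any $v\in F$.

(b) Choose $u,v\in F$ with $x=u-v\notin\QQ$, and take $k$ as in Proposition \ref{exp}. Since $\{0,x\}\subseteq F-v$, the set $T_n(\phi,F-v)$ contains $\sum_{i\in I}\phi^{ki}(x)$ for every $I\subseteq\{i\in\N:ki<n\}$. These $2^{\lceil n/k\rceil}$ sums are distinct, so $\tau_{\phi,F}(n)\geq(2^{1/k})^n$ for all $n\in\N_+$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{subgroup} and Proposition \ref{pol}, $\QQ$ is an invariant subgroup with $\phi\restriction_\QQ\in\Pol$, and hence with $h(\phi\restriction_\QQ)=0$. Let $N$ be an invariant subgroup not contained in $\QQ$, and pick $x\in N\setminus\QQ$. Theorem \ref{dich}(b), applied to $F=\{0,x\}\subseteq N$, gives $\phi\restriction_N\notin\Pol$ and $h(\phi\restriction_N)>0$. So $\QQ$ is the greatest invariant subgroup with either of the two properties, that is, $\QQ=\Pol(G,\phi)=\Pin(G,\phi)$.
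\end{proof}

\end{document}
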